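# Generalized conformal invariance at Lifshitz points forces Gaussian correlators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ward identities of generalized conformal invariance are solved for all connected correlators of three or more points, in any dimension $d\ge3$ and without perturbation theory. The only solution with the cluster property is zero. This remains true for the weak form of the invariance used to fit simulations of the $3D$ ANNNI model, and for non-classical anisotropy exponents. In that model the invariance is shown to be incompatible with hyperscaling. Under regularity assumptions, no other choice of linear generators can enlarge anisotropic scale invariance at an interacting uniaxial Lifshitz point in $3D$.

---

In magnets, ferroelectrics and polymer blends, couplings of opposite sign can stabilize a modulated phase. This phase meets the disordered and the uniformly ordered phases at a Lifshitz point (LP) [1]. At a uniaxial LP, the axial coordinate $z$ and the transverse coordinates $\mathbf r$ scale as $(z,\mathbf r)\to(b^\theta z,b\,\mathbf r)$ with $\theta\neq1$. Since isotropic scale invariance usually extends to conformal invariance, one may ask whether an LP also has a larger symmetry.

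The standard testing ground is the $3D$ ANNNI model, with spins $s=\pm1$ and Hamiltonian

$$
H=-J\sum_{\langle i,j\rangle}s_is_j+\kappa J\sum_{z,\mathbf r}s_{z,\mathbf r}\,s_{z+2,\mathbf r},\qquad J,\kappa>0. \tag{1}
$$

Henkel proposed a generalized conformal invariance for $\theta=2/N$ [2,3]. For a field of scaling dimension $x$ it predicts $C(z,\mathbf r)=r^{-2x}\Omega(|z|/r^\theta)$, where

$$
\alpha\,\Omega^{(N-1)}(v)-v^2\Omega'(v)-\frac{2x}{\theta}\,v\,\Omega(v)=0 \tag{2}
$$

and the constant $\alpha$ is called the mass of the field. Henkel and Pleimling [4,5] found that their spin and energy correlators at the LP of (1) are well fitted by (2) with $N=4$. The fit has one universal parameter $p=\alpha^{1/4}\Omega'(0)/\Omega(0)$, estimated as $-0.11(1)$ for the spin. They took this as evidence that the symmetry extends beyond free fields.

The strongest test since then is due to Rutkevich, Diehl and Shpot [6]. They showed that the two-loop scaling functions in $d=4.5-\epsilon$ do not satisfy (2). They also showed that for $p\neq0$ the invariance condition can hold only away from the plane $z=0$. Their refutation is perturbative, however, and $d=3$ corresponds to $\epsilon=3/2$. It also treats only integer $N$, although $\theta$ differs slightly from $1/2$ [7], and it leaves open whether other generators could succeed.

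Here these questions are treated exactly, by turning to the higher correlators. We first show that generalized conformal invariance forces Wick factorization (Theorem 1). We then apply this to the lattice model (Theorem 2). Finally, we determine all linear symmetry generators of an interacting LP (Theorem 3).

The idea that too many conservation laws forbid interactions goes back to Coleman and Mandula [8]; see [9] for conformal field theories. Within local scale invariance, the closest precedent is the generalized Bargmann rule of Baumann and Henkel for ageing systems, in which iterated commutators pair up the fields in a correlator [10]. Here the generators are different, there is no $S$-matrix, and the Ward identity may fail on whole hyperplanes, so that it cannot simply be Fourier transformed. We use instead the commutator of two transverse directions, together with elementary differential algebra [11].

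Let $G$ be a connected correlator of $n$ fields, not necessarily identical, at points $\mathbf x_j=(z_j,\mathbf r_j)\in\mathbb R\times\mathbb R^{d-1}$, with $d\geq3$. We take $G$ to be a translation-invariant tempered distribution. It has the *cluster property* if

$$
G(\mathbf x_1+\lambda w_1\mathbf e,\dots,\mathbf x_n+\lambda w_n\mathbf e)\longrightarrow0\qquad(\lambda\to\infty) \tag{3}
$$

as a tempered distribution, for every coordinate direction $\mathbf e$ and all real $w_1,\dots,w_n$ that are not all equal. No rate of decay is required.

Of the generators in [2], we need only the generalized Galilei generators. They are the commutators of the special conformal generator with the transverse translations. Their Ward identity is

$$
\mathcal Y_aG=0,\qquad
\mathcal Y_a=\sum_{j=1}^n\Big(z_j\frac{\partial}{\partial r_j^a}+\mu_j\,r_j^a\,\partial_{z_j}^{N-1}\Big),\qquad a=1,2, \tag{4}
$$

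where $\mu_j=2\alpha_j/N$. For $n=2$ it gives (2). We allow two readings of (4).

- **(L)** $N=4$ and all $\mu_j>0$. The identity is required only where the $z_j$ are pairwise distinct. This reading permits $p\neq0$, as in [4,5], and arbitrary contact terms.
- **(F)** $N$ is any real number other than 1 and 2, and all $\mu_j\ne0$. The derivative $\partial_z^{N-1}$ is the Fourier multiplier $c_\pm|k|^{N-1}$ for $\pm k>0$, with any non-zero complex $c_\pm$. The identity is required only where all axial momenta $k_j$ are non-zero. This includes the Weyl and Riesz fractional derivatives.

**Theorem 1.** *Let $n\ge3$, and let $G$ satisfy (3) and (4). In reading (L), $G$ vanishes wherever the $z_j$ are pairwise distinct, and so vanishes identically if it is locally integrable. In reading (F), $G=0$.*

*Proof.* We introduce a commutative algebra $\mathcal A$ of functions $f(k_j,\mathbf q_j)$ acting on $G$.

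- In (L), $\mathcal A$ consists of polynomials. They act as $f(\partial_{z_j},\partial_{\mathbf r_j})$ on the open set of distinct $z_j$.
- In (F), $\mathcal A$ consists of the smooth functions on the set where all $k_j\ne0$. They multiply the Fourier transform $\hat G$ on that set.

Let $\mathcal I$ be the ideal of those $f$ that annihilate $G$. Let $\mathcal J$ be its radical, the ideal of those $f$ with some power in $\mathcal I$. We shall show that $1\in\mathcal J$.

Define the derivations

$$
D_a=\sum_j\Big(q_j^a\frac{\partial}{\partial k_j}+\omega_j(k_j)\frac{\partial}{\partial q_j^a}\Big), \tag{5}
$$

with $\omega_j=\mu_jk^3$ in (L) and $\omega_j=-{\rm i}\mu_jc_\pm|k|^{N-1}$ in (F). In (L) one has $[f(\partial),\mathcal Y_a]=(D_af)(\partial)$. In (F), equation (4) reads $D_a\hat G=0$. In both cases $D_a\mathcal I\subset\mathcal I$. The ideal $\mathcal J$ then obeys three rules, in which $D$ is $D_1$ or $D_2$.

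*(a) If $f\in\mathcal J$, then $Df\in\mathcal J$.* If $f^M\in\mathcal I$, then $\mathcal I$ contains $D^M(f^M)$. This equals $M!\,(Df)^M$ plus a multiple of $f$. Hence $(Df)^M\in\mathcal J$, and so $Df\in\mathcal J$.

*(b) If $fg\in\mathcal J$, then $f\,Dg\in\mathcal J$.* This follows from (a) and the identity

$$
(f\,Dg)^2=f\,(Dg)\,D(fg)-fg\,(Df)(Dg).
$$

*(c) Let $\ell_w=\sum_jw_jq_j^1$, with real $w_j$ not all equal. If $\ell_wf\in\mathcal J$, then $f\in\mathcal J$.* Suppose first that $\ell_wg\in\mathcal I$. Then the distribution obtained by applying $g$ to $G$ is invariant under the displacement in (3) along the first transverse axis. By (3) it also tends to zero under that displacement. Hence it vanishes, and $g\in\mathcal I$. Apply this $M$ times to $\ell_w^Mf^M\in\mathcal I$.

We now use the second transverse direction. From (5),

$$
[D_1,D_2]=\sum_ju_j\Big(q_j^1\frac{\partial}{\partial q_j^2}-q_j^2\frac{\partial}{\partial q_j^1}\Big),\qquad u_j=\omega_j'(k_j). \tag{6}
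$$

This operator leaves the $u_j$ unchanged and rotates each $\mathbf q_j$ at its own rate $u_j$. By translation invariance, $\mathcal I$ contains $\sum_jq_j^1$ and $\sum_jq_j^2$. Applying (6) repeatedly to these two elements gives

$$
\sum_j(u_j)^m\,q_j^1\in\mathcal I,\qquad m=0,1,2,\dots \tag{7}
$$

For a non-empty proper subset $S\subset\{1,\dots,n\}$, put $\ell_S=\sum_{j\in S}q_j^1$. Regard the $u_j$ and $q_j^1$ for a moment as $2n$ independent complex variables. Consider a common zero of the polynomials (7) at which $u_1\neq u_2$. The set $S=\{j:u_j=u_1\}$ is then proper. Some polynomial in one variable equals 1 at $u_1$ and 0 at the other values among the $u_j$. The corresponding linear combination of (7) gives $\ell_S=0$.

Thus $(u_1-u_2)\prod_S\ell_S$ vanishes at all common zeros. By Hilbert's Nullstellensatz, one of its powers lies in the polynomial ideal generated by (7). This polynomial identity survives the substitution $u_j=\omega_j'(k_j)$. Removing the factors $\ell_S$ by rule (c), we obtain

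$$
u_1-u_2\in\mathcal J. \tag{8}
$$

In (L), $u_1-u_2=3\mu_1(k_1-tk_2)(k_1+tk_2)$ with $t=\sqrt{\mu_2/\mu_1}$.

In (F), on each open quadrant of the $(k_1,k_2)$ plane, $u_1-u_2=a_1|k_1|^{N-2}-a_2|k_2|^{N-2}$. The constants $a_1,a_2$ are non-zero because $N\neq1$. Because $N\neq2$, this function either has no zero in the quadrant or has a simple zero along one ray.

In both readings there are therefore finitely many real $t_i$ such that $\prod_i(k_1-t_ik_2)$ is a multiple of $u_1-u_2$ in $\mathcal A$. This product lies in $\mathcal J$. By rule (b), we may replace its factors one after another by their images under $D_1$:

$$
\prod_i\big(q_1^1-t_i\,q_2^1\big)\in\mathcal J. \tag{9}
$$

Each factor is an $\ell_w$ with $w=(1,-t_i,0,\dots,0)$. Since $n\ge3$, these weights are not all equal. Rule (c) removes every factor, so $1\in\mathcal J$ and hence $1\in\mathcal I$. This proves the claim in reading (L).

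In reading (F), we have shown that $\hat G$ is supported where $k_1\cdots k_n=0$. A tempered distribution has finite order, say $M$. It annihilates every compactly supported test function whose derivatives up to order $M$ vanish on its support [12, Theorem 2.3.3]. Hence $(\partial_{z_1}\cdots\partial_{z_n})^{M+1}G=0$. The argument of rule (c), applied along the axis, removes these derivatives one at a time. ∎

The excluded values $N=2$ and $N=1$ are those of conformal and Schrödinger invariance. There (6) is an ordinary rotation (for equal masses) or zero, and the obstruction disappears. The two-point function escapes because for $n=2$ the factor $q_1^1+q_2^1$ in (9) cannot be removed.

Since the generators are sums of one-body operators, the Ward identities for all full correlators are equivalent to those for all connected ones. Theorem 1 therefore gives a complete answer for centred, clustering fields with locally integrable correlators. *They have generalized conformal invariance if and only if they obey Wick's rule with covariant two-point functions.*

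In particular, suppose that the spin $\sigma$ and the energy density $\varepsilon$ are both covariant, as the two fits in [4] suggest. Then $\langle\sigma\sigma\varepsilon\rangle_c=0$ whatever their masses, and the thermal operator is absent from the product of two spins.

We now return to the lattice model. Let $\langle\cdot\rangle$ be an infinite-volume limit of (1) on periodic lattices with even sides. It is invariant under translations and spin reversal. We say that it has a *scaling limit* with exponents $x$ and $\theta$ if the following conditions hold.

- For each $n$, the functions $b^{nx}\big\langle\prod_{j=1}^n s_{\lfloor b^\theta z_j\rfloor,\lfloor b\mathbf r_j\rfloor}\big\rangle$ converge locally in $L^1$ as $b\to\infty$.
- The limiting connected correlators are tempered and satisfy (3).
- The integral $\chi$ of the limiting two-point function, with both points ranging over the unit cube, is positive.

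To express hyperscaling, we apply a magnetic field $h$ to one layer. Let $M_L(z)$ be the sum of the spins with $\mathbf r\in\{0,\dots,L-1\}^2$ in layer $z$. The gain in reduced free energy per unit area is

$$
\psi(h)=\limsup_{L\to\infty}L^{-2}\ln Z_L(h),\qquad Z_L(h)=\big\langle e^{hM_L(0)}\big\rangle. \tag{10}
$$

In the usual scaling theory of defects [13], this field sets a transverse length $\xi\sim h^{-1/(2-x)}$, and hyperscaling states that $\psi\sim\xi^{-2}$. We need only the much weaker form

$$
\liminf_{h\downarrow0}\;h^{-2/(2-x)}\,\psi(h)<\infty. \tag{11}
$$

The exponents measured in [4] give $x\approx0.32$.

**Theorem 2.** *Suppose that the model (1) has a scaling limit with $0<x<1$. If the limiting spin correlators satisfy (4) in either reading, then $h^{-2/(2-x)}\psi(h)\to\infty$ as $h\downarrow0$. Generalized conformal invariance is therefore incompatible with (11).*

The link between hyperscaling and non-Gaussian limits is due to Newman [14]. For $\kappa>0$, neither the ferromagnetic correlation inequalities nor reflection positivity along the axis is available. This is why the field acts on a single layer.

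*Proof.* Take a plane perpendicular to a transverse axis and midway between lattice sites. Only ferromagnetic nearest-neighbour bonds cross it, so the state is reflection positive across it [15]. That is, $\langle F\,\Theta F\rangle\ge0$ for real local observables $F$ on one side, where $\Theta$ is the reflection. Applied to $F-\langle F\rangle$, this gives $\langle F\,\Theta F\rangle\ge\langle F\rangle^2$. One reflection in each transverse direction yields $Z_{2L}\ge Z_L^4$. By iteration,

$$
\psi(h)\ge L^{-2}\ln Z_L(h)\quad\text{for every }L. \tag{12}
$$

Consider the block spin $S_L=L^{x-2}\int_0^1M_L(\lfloor L^\theta z\rfloor)\,{\rm d}z$. Jensen's inequality for the $z$ integral and translation invariance give

$$
\langle e^{\lambda S_L}\rangle\le Z_L(\lambda L^{x-2}). \tag{13}
$$

By Theorem 1, the moments of $S_L$ converge to those of a centred Gaussian of variance $\chi$. The odd moments vanish, so Fatou's lemma applies to the exponential series and gives

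$$
\liminf_{L\to\infty}\langle e^{\lambda S_L}\rangle\ge e^{\chi\lambda^2/2}.
$$

Fix $\lambda>0$ and choose $L=\lceil(\lambda/h)^{1/(2-x)}\rceil$, so that $h\ge\lambda L^{x-2}$. The function $Z_L$ is even and convex, hence non-decreasing for $h\ge0$. Equations (12) and (13) now give

$$
\liminf_{h\downarrow0}\;h^{-2/(2-x)}\psi(h)\;\ge\;\frac{\chi}{2}\,\lambda^{\,2-2/(2-x)}.
$$

The exponent of $\lambda$ is positive because $x<1$, and $\lambda$ is arbitrary. ∎

One might hope that the generators (4) are merely the wrong ones. We therefore consider, for $d=3$, generators that are polynomial in the coordinates and depend almost arbitrarily on the derivatives.

Write $Q=(Q^0,Q^1,Q^2)=(k,\mathbf q)$, and let $U$ be the complement of the three coordinate planes. An *admissible generator* $X$ is a differential operator in $Q$ of finite order, with smooth complex coefficients on $U$. In position space this allows derivatives of any integer or fractional order in any direction.

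Momenta with $\sum_jQ_j=0$ are called non-exceptional if no non-empty proper partial sum vanishes. At such momenta, we write the connected correlators of one field as

$$
\hat G_2=\delta(Q_1+Q_2)\,\hat C(Q_1),\qquad\hat G_n=\delta\Big(\sum_jQ_j\Big)\,g(Q_1,\dots,Q_n).
$$

For a single value $n\ge3$, we make three assumptions.

1. $\hat C$ is smooth and positive for $Q\ne0$, and $g$ is smooth at non-exceptional momenta.
2. Both functions are invariant under transverse rotations and under reversal of each axis. Under $(k,\mathbf q)\to(b^\theta k,b\mathbf q)$ they are homogeneous, with the degrees $2x-(2+\theta)$ and $nx-(n-1)(2+\theta)$ required by scaling.
3. $g$ vanishes identically on no open set, and it is non-zero at some non-exceptional configuration of collinear momenta.

The third assumption says that the field interacts. It plays the role of the non-trivial scattering assumed in [8]. We call $X$ a *symmetry* if $\sum_jX_j$ annihilates $\hat G_2$ and $\hat G_n$ at non-exceptional momenta in $U$.

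**Theorem 3.** *Let $\theta>0$ and $\theta\neq1$. Under assumptions 1–3, every admissible symmetry is a linear combination of the three translations, the transverse rotation and the dilatation.*

*Proof.* The symmetries form a Lie algebra. It contains the five listed generators and is stable under reversal of each axis. The translations act as multiplication by $Q^a$. As in [8], we proceed by the order in $\partial_Q$.

*Order zero.* Let $X=f(Q)$. By assumption 3 and continuity, $\sum_jf(Q_j)=0$ for all $Q_j\in U$ with zero sum. Varying $Q_1$ and $Q_2$ at fixed sum gives $\nabla f(Q_1)=\nabla f(Q_2)$ whenever $Q_1+Q_2\in U$, and so for all $Q_1,Q_2\in U$. Hence $f$ is a linear function plus a constant on each octant.

Take $Q_2$ and $Q_3$ very large and in two fixed opposite octants. Then $Q_1$ can be put in any octant without changing the octants of the other momenta. All the constants are therefore equal, and $\sum_jf(Q_j)=0$ makes them zero. So $X$ is a translation.

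*Order one.* The commutators $[X,Q^b]$ are symmetries of order zero, hence linear. The first-order part of $X$ is thus

$$
V=\sum_{a,b}A_{ab}E_{ab},\qquad E_{ab}=Q^a\frac{\partial}{\partial Q^b},
$$

with a constant matrix $A$. The $V$ that occur form a Lie algebra $\mathfrak a$. It contains $R=E_{12}-E_{21}$ and $\Delta=\theta E_{00}+E_{11}+E_{22}$.

Define a function $f$ by

$$
X=\hat C^{1/2}\big(V+\tfrac12\operatorname{tr}A+f\big)\,\hat C^{-1/2}.
$$

We use the identity $\sum_jV_j\,\delta(\sum_jQ_j)=-\operatorname{tr}A\;\delta(\sum_jQ_j)$. The Ward identity for $\hat G_2$ then says that $f$ is odd. So $X$ differs from its image under $Q\to-Q$ by $2f$. Therefore $f$ is a symmetry of order zero, and we subtract it.

With $\tilde g=g/\prod_j\hat C(Q_j)^{1/2}$, the Ward identity for $\hat G_n$ becomes

$$
\Big(\sum_jV_j+\big(\tfrac n2-1\big)\operatorname{tr}A\Big)\tilde g=0.
$$

By continuity, it holds at all non-exceptional momenta.

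Let $(\eta_1Q_*,\dots,\eta_nQ_*)$ be the collinear configuration of assumption 3, and put $F(Q)=\tilde g(\eta_1Q,\dots,\eta_nQ)$. This function is smooth for $Q\ne0$ and is not identically zero. It is homogeneous of negative degree $-(\frac n2-1)(2+\theta)$, so it tends to zero at infinity. Moreover,

$$
VF=-\big(\tfrac n2-1\big)(\operatorname{tr}A)\,F\qquad\text{for all }V\in\mathfrak a. \tag{14}
$$

It follows that $\mathfrak a$ contains no $E_{ab}$ with $a\ne b$. Otherwise $F$ would be constant, hence zero, on every line parallel to the $b$ axis with $Q^a\neq0$. Nor does $\mathfrak a$ contain $E_{00}$. Otherwise $F$ would be proportional to $|k|^{1-n/2}$ on each half-line of fixed $\mathbf q\ne0$, and boundedness at $k=0$ would force $F=0$.

By the reflection symmetries, $\mathfrak a$ is the sum of its diagonal part and its intersections with the three spaces $\operatorname{span}(E_{ab},E_{ba})$, $a<b$.

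- For $b=1,2$, the elements $E_{0b}$ and $E_{b0}$ are eigenvectors of $[\Delta,\cdot]$ with the distinct eigenvalues $\pm(\theta-1)$. A non-zero intersection would contain one of them, so these two intersections vanish.
- The intersection with $\operatorname{span}(E_{12},E_{21})$ is spanned by $R$, since a larger one would contain $E_{12}$.
- For diagonal $V\in\mathfrak a$ we have $[V,R]=(A_{11}-A_{22})(E_{12}+E_{21})$, which forces $A_{11}=A_{22}$. Then $V-A_{11}\Delta$ is a multiple of $E_{00}$ and must vanish.

Thus $\mathfrak a=\operatorname{span}(R,\Delta)$. Since $V$ determines $X$ up to a translation, order one is settled.

*Order $m\ge2$.* Taking $m$ commutators with the $Q^b$ shows that the leading coefficients of $X$ are linear in $Q$. The leading part is therefore $\sum_aQ^a\xi_a(\partial_Q)$, with homogeneous polynomials $\xi_a$ of degree $m$. For $y\in\mathbb R^3$, taking $m-1$ commutators with $y\cdot Q$ gives a symmetry with first-order part $(m-1)!\sum_{a,b}\partial_b\xi_a(y)E_{ab}$. Hence

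$$
\sum_{a,b}\partial_b\xi_a(y)\,E_{ab}=\lambda(y)\,\Delta+\rho(y)\,R
$$

for some polynomials $\lambda$ and $\rho$.

In particular, $\xi_0$ depends only on $y_0$, while $\xi_1$ and $\xi_2$ do not depend on $y_0$. Since $\lambda=\partial_0\xi_0/\theta=\partial_1\xi_1=\partial_2\xi_2$, the function $\lambda$ is constant. From $\rho=\partial_2\xi_1=-\partial_1\xi_2$ we get $\partial_0\rho=0$, $\partial_1\rho=\partial_2\lambda=0$ and $\partial_2\rho=-\partial_1\lambda=0$. So the $\xi_a$ are affine. Being homogeneous of degree $m\ge2$, they vanish, and no symmetry of order $m$ exists. ∎

Table 1 compares these results with the earlier tests.

**Table 1.** Tests of generalized conformal invariance at the uniaxial LP, by Monte Carlo simulation (MC), field theory (FT) and exact analysis.

| | dimension | correlators | generators | outcome |
|---|---|---|---|---|
| MC [4,5] | $3$ | two-point | $N=4$, away from $z=0$ | consistent within errors |
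| FT [6] | $4.5-\epsilon$, two loops | two-point | $N=4$ | violated perturbatively |
| present work, Theorem 1 | any $d\ge3$ | every $n\ge3$ | readings (L) and (F) | only Gaussian solutions |
| present work, Theorem 3 | $3$ | two-point and one $n\ge3$ | all admissible, any $\theta\ne1$ | exactly five symmetries |

Theorem 1 needs only translation invariance and clustering besides the Ward identity. The scaling limit, the bound (11) and assumptions 1–3 are expected from scaling theory, but we have not proved them for the ANNNI model. Fractional derivatives that are not Fourier multipliers are not covered. We also do not estimate how far the true two-point function lies from the solutions of (2). The fits of [4,5] may well remain accurate approximations, and [6] found the energy scaling function to be numerically close to that of an effective free field.

In conclusion, in three or more dimensions generalized conformal invariance is realized only by Gaussian fields, even in the weak form used to fit the ANNNI data. It cannot hold in a scaling limit of the $3D$ ANNNI model that obeys hyperscaling. At a regular interacting uniaxial LP in $3D$, no admissible generator extends global anisotropic scale invariance.
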